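\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\vps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sign changing solutions of Poisson's equation\\ with maximal flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $B$ be the unit ball in $\R^m$, $m\ge 2$, let $A\subset B$ be measurable, and let $v$ solve $-\Delta v=\gamma{\bf 1}_{B\sm A}-(1-\gamma){\bf 1}_A$ with $v=0$ on $\partial B$, where $\gamma$ is chosen so that $\int_Bv=0$. We prove that the flux $\int_{B\sm A}v$ is maximal if and only if $A$ is a half-ball. For $m=2$ this solves the maximum flux problem of Kerswell and McGillivray for the exchange flow of two fluids of equal viscosity in a circular pipe. The loss of flux is bounded above and below by a weighted distance from $A$ to the half-balls. We deduce a sharp Poincar\'e inequality, and we determine the optimal partition of a ball into two sets for the torsion. We also show that the half-disc vortex patch is orbitally stable for Euler's equations in a disc, with no symmetry or sign condition on the perturbation.
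\end{abstract}
\begin{center}\textbf{Keywords}: Torsion function, Poisson's equation, exchange flow, optimal partition, vortex patch.\end{center}

\section{Introduction}\label{sec0}

Let $\Om$ be a non-empty open set of finite measure in $\R^m$, $m\ge2$. Its torsion function is the solution $v_\Om\in H^1_0(\Om)$ of $-\Delta v=1$, and its torsion is $T(\Om)=\int_\Om v_\Om$. Given a measurable $A\subset\Om$ and $\gamma\in[0,1]$, let $v_{\Om,A,\gamma}\in H_0^1(\Om)$ solve
\begin{equation}\label{e1}
-\Delta v=\gamma{\bf 1}_{\Om\sm A}-(1-\gamma){\bf 1}_A.
\end{equation}
Van den Berg and Bucur \cite{vdBB} studied how the sign of this function depends on the size and position of $A$. They also asked where $A$ should be placed to make the infimum least. They found that in a ball the best position need not be radial, and left the non-radial optimisers undetermined.

We solve, in a ball of any dimension, the location problem for \eqref{e1} which arises when the positive and negative parts of the solution are required to balance. Since $\int_\Om v_{\Om,A,\gamma}=\gamma T(\Om)-\int_Av_\Om$, this requirement determines $\gamma$.

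\begin{definition}\label{def1}
For a measurable $A\subset\Om$ let $\gamma(A)=T(\Om)^{-1}\int_Av_\Om$. The exchange flux of $A$ is
\begin{equation*}
Q(\Om,A)=\int_{\Om\sm A}v_{\Om,A,\gamma(A)}=-\int_Av_{\Om,A,\gamma(A)}=\int_\Om|\nabla v_{\Om,A,\gamma(A)}|^2 .
\end{equation*}
\end{definition}

For $m=2$, equation \eqref{e1} gives the velocity of two immiscible fluids of equal viscosity which move past each other in a vertical pipe with cross-section $\Om$. The heavier fluid occupies $A$, the parameter $\gamma$ stands for the pressure gradient, and there is no net flow. This is a model for magma in a volcanic vent. The equations leave $A$ arbitrary, and the problem is to find the sets for which $Q(\Om,A)$ is largest.

Kerswell \cite{Ke} raised this problem for a circular pipe and general viscosities, and explored it numerically among interfaces which are circles or circular arcs. For equal viscosities he took a diameter to be optimal on grounds of symmetry, and his computations agree with this. McGillivray \cite{McG1}, \cite{McG2} formulated the problem for arbitrary interfaces and dimensions. He obtained existence and cap symmetry of relaxed optimisers in a ball, related them to an unstable two-phase membrane problem, and solved the case $m=1$. To our knowledge the problem has remained open for every $m\ge2$.

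Invariance under the exchange of the two fluids does not settle the matter, because a convex functional is being maximised. Indeed, the half-disc ceases to be optimal if the balance of fluxes is replaced by a balance of areas (Remark \ref{rem2}). For the related Poincar\'e--Sobolev inequalities in a ball, extremals are odd for some exponents and not for others \cite{GW}, \cite{Zh}. For the Neumann problem $-\Delta u=\sgn u$, Parini and Weth \cite{PW} proved that least energy solutions are cap symmetric and non-radial. Comparison theorems for sources of mean zero, in which the domain is rearranged as well, were obtained recently in \cite{BL}.

Throughout, $B$ is the open unit ball, $\omega_m=|B|$, and $S=\partial B$. For $e\in S$ we put $H_e=\{x\in B:x\cdot e>0\}$, and we write $H$ for any of these half-balls.

\begin{theorem}\label{the1}
Let $m\ge2$. For every measurable $A\subset B$,
\begin{equation*}
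Q(B,A)\le\tfrac12T(H).
\end{equation*}
Equality holds if and only if $A$ is a half-ball, up to a set of measure zero. For $m=2$ the maximal flux equals $\frac{\pi}{16}-\frac1{2\pi}$.
\end{theorem}

To state a quantitative version we allow general sources. Let $G$ be the Green operator of $B$. For $f\in L^2(B)$ put
\begin{equation}\label{e2}
u_f=Gf-\frac{\int_Bfv_B}{T(B)}\,v_B,\qquad E(f)=\int_Bfu_f=\int_B|\nabla u_f|^2 .
\end{equation}
Thus $u_f$ is the unique function in $H_0^1(B)$ with integral $0$ for which $\Delta u_f+f$ is constant. The quadratic form $E$ is non-negative, it is unchanged if a constant is added to $f$, and
\begin{equation}\label{e3}
E(1-2\cdot{\bf 1}_A)=4Q(B,A).
\end{equation}
Let $\chi_e(x)=\sgn(x\cdot e)$ and $u_e=G\chi_e$. Then $u_e=u_{\chi_e}$ is the odd extension of $v_{H_e}$, and $E(\chi_e)=2T(H)$. We measure the distance from $f$ to the functions $\chi_e$ by
\begin{equation*}
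d(f)=\min_{e\in S}\int_B|u_e|\,|f-\chi_e| .
\end{equation*}

\begin{theorem}\label{the2}
For each $m\ge2$ there is $c_m>0$ such that, for all measurable $f:B\to[-1,1]$,
\begin{equation}\label{e4}
c_m\,d(f)\le 2T(H)-E(f)\le2\,d(f).
\end{equation}
Moreover, $\min_{e\in S}\int_B|\nabla(u_f-u_e)|^2\le 2\,d(f)$.
\end{theorem}

So $d$ describes the deficit up to a constant factor. The next result is the dual form of Theorem \ref{the1}. Its first part is the $L^1$ counterpart, in a fixed ball, of the twisted eigenvalue problem of \cite{FH}. Its second part identifies the optimiser in a partition problem for the functional $1/T$; such problems have recently been studied in \cite{FST}.

\begin{theorem}\label{the3}
Let $m\ge2$.
\begin{enumerate}
\item[\textup{(i)}] If $u\in H_0^1(B)$ and $\int_Bu=0$, then
\begin{equation*}
\Big(\int_B|u|\Big)^2\le 2T(H)\int_B|\nabla u|^2,
\end{equation*}
with equality if and only if $u$ is a multiple of some $u_e$.
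\item[\textup{(ii)}] If $\Om_1,\Om_2$ are disjoint, non-empty, open subsets of $B$, then
\begin{equation*}
\frac1{T(\Om_1)}+\frac1{T(\Om_2)}\ge\frac2{T(H)},
\end{equation*}
with equality if and only if $\Om_1,\Om_2$ are opposite half-balls, up to sets of capacity zero.
\end{enumerate}
\end{theorem}

As noted in \cite{vdBB}, the solution of \eqref{e1} is also the stream function of a planar ideal fluid whose vorticity takes two values. Let $m=2$ and $\zeta_0\in L^\infty(B)$. By Yudovich's theorem \cite{Yu}, Euler's equation
\begin{equation}\label{e5}
\partial_t\zeta+\nabla^\perp G\zeta\cdot\nabla\zeta=0,\qquad\zeta(0)=\zeta_0,
\end{equation}
has a unique bounded weak solution, defined for all $t\in\R$. The vorticity $\chi_e$ is stationary. It is the analogue in the disc of the Bahouri--Chemin patch \cite{BC}, and its smooth odd approximations are the data for which Kiselev and \v{S}ver\'ak \cite{KS} proved double exponential growth of $\nabla\zeta$. For $\lambda\in\R$ the vorticity $\lambda+\chi_e$ rotates rigidly. Up to a constant factor, this family includes the patch ${\bf 1}_H$ and every right-hand side of \eqref{e1} with $A=H$.

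\begin{theorem}\label{the4}
Let $m=2$, and let $\zeta$ solve \eqref{e5}.
\begin{enumerate}
\item[\textup{(i)}] If $|\zeta_0|\le1$, then $d(\zeta(t))\le2c_2^{-1}d(\zeta_0)$ for all $t\in\R$.
\item[\textup{(ii)}] For each $\alpha\in(0,\frac14)$ there is $C_\alpha<\infty$ with the following property. If $\zeta_0\in L^\infty(B)$, $\lambda\in\R$, $e_0\in S$, and $\|\zeta_0-\lambda-\chi_{e_0}\|_{L^2}\le\vps\le1$, then
\begin{equation*}
\sup_{t\in\R}\,\min_{e\in S}\|\zeta(t)-\lambda-\chi_e\|_{L^2}\le C_\alpha\vps^\alpha .
\end{equation*}
\end{enumerate}
\end{theorem}

The rotation cannot be omitted, since $\lambda+\chi_e$ drifts away from $\chi_e$ for every $\lambda\ne0$. Nor does the result follow from the maximisation of kinetic energy in a class of rearrangements \cite{Bu}, because $\chi_e$ is not a maximiser there (Remark \ref{rem2}). We use the angular momentum as well. This idea is taken from G.~Wang \cite{Wa} and from \cite{WW}, who proved stability without symmetry for the truncated Lamb dipole. In that case the vorticity is an eigenfunction of the Laplacian and spectral theory applies. Theorem \ref{the2} takes its place for the patch.

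The proof of Theorem \ref{the1} starts, as in \cite{McG1}, by rearranging the source into a cap on each sphere $|x|=r$. There remains one unknown function of $r$, the size of the cap. A sharp inequality for pairs of caps (Lemma \ref{lem1}) measures the energy lost when the caps are not hemispheres. The energy gained is a quadratic form in the spherical means of the source, which we diagonalise (Lemma \ref{lem2}). For $m\ge3$ the loss in the first spherical harmonic pays for the gain, with nothing to spare if $m=3$. For $m=2$ this bound is insufficient, and we need a stronger inequality which is special to the circle.

We prove Theorems \ref{the1}, \ref{the2}, \ref{the3} and \ref{the4} in Sections \ref{sec1}, \ref{sec2}, \ref{sec3} and \ref{sec4} respectively.

\section{Proof of Theorem \ref{the1}}\label{sec1}

Put $w_e(x)=(1-|x|^2)|x\cdot e|$. We shall prove that there is $c>0$, depending on $m$ only, such that for every measurable $f:B\to[-1,1]$,
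\begin{equation}\label{e6}
2T(H)-E(f)\ge c\,\min_{e\in S}\int_Bw_e|f-\chi_e| .
\end{equation}
By \eqref{e3}, this gives the inequality in Theorem \ref{the1} together with its equality cases. The value for $m=2$ is computed in Remark \ref{rem1}.

We first set up some notation. Let $d\theta$ be the uniform probability measure on $S$, and let $d\mu=r^{m-1}dr$ on $(0,1)$. For $K\in C[-1,1]$ and bounded functions $f,g$ on $S$ we write
\begin{equation*}
\langle f,g\rangle_K=\int_S\int_SK(\theta\cdot\theta')f(\theta)g(\theta')\,d\theta\,d\theta',\qquad\bar K=\langle1,1\rangle_K .
\end{equation*}
For $\sigma\in[-1,1]$, let $h_\sigma$ equal $1$ on the cap with centre $(1,0,\dots,0)$ and measure $(1+\sigma)/2$, and $-1$ elsewhere on $S$. Its mean is $\sigma$. We put
\begin{equation*}
C_K(\sigma,\sigma')=\langle h_\sigma-\sigma,h_{\sigma'}-\sigma'\rangle_K=\langle h_\sigma,h_{\sigma'}\rangle_K-\bar K\sigma\sigma' .
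\end{equation*}

If $K$ is non-decreasing, and $f,g:S\to[-1,1]$ have means $\sigma,\sigma'$, then
\begin{equation}\label{e7}
\langle f,g\rangle_K\le\langle h_\sigma,h_{\sigma'}\rangle_K .
\end{equation}
For functions with values $\pm1$ this is the rearrangement inequality of Baernstein and Taylor \cite{BT}; see also \cite[Chapter 7]{Ba}. The general case reduces to this one by the bathtub principle, applied first to $f$ and then to $g$.

\begin{lemma}\label{lem1}
Let $K\in C[-1,1]$ be non-decreasing, and let $\sigma,\sigma'\in[-1,1]$.
\begin{enumerate}
\item[\textup{(i)}] If $m\ge3$ and $\langle\cdot,\cdot\rangle_K$ is positive semi-definite, then
\begin{equation*}
C_K(\sigma,\sigma')\le\Big(1-\frac{\sigma^2+\sigma'^2}{2}\Big)C_K(0,0).
\end{equation*}
\item[\textup{(ii)}] If $m=2$, then $C_K(\sigma,\sigma')\le\big(1-\max\{\sigma^2,\sigma'^2\}\big)C_K(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
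(i) Semi-definiteness gives $2C_K(\sigma,\sigma')\le C_K(\sigma,\sigma)+C_K(\sigma',\sigma')$, so we may assume $\sigma'=\sigma$. The function $\Gamma(\sigma)=\langle h_\sigma,h_\sigma\rangle_K$ is even and continuous, and $\Gamma(1)=\bar K$. We have to show that
\begin{equation}\label{e8}
\Gamma(\sigma)\le(1-\sigma^2)\Gamma(0)+\sigma^2\Gamma(1),\qquad0\le\sigma\le1 .
\end{equation}
For $0<\sigma<\tilde\sigma<1$ we have $\Gamma(\tilde\sigma)-\Gamma(\sigma)=\langle h_{\tilde\sigma}-h_\sigma,h_{\tilde\sigma}+h_\sigma\rangle_K$. The function $h_{\tilde\sigma}-h_\sigma$ is non-negative, has mean $\tilde\sigma-\sigma$, and is supported between the boundaries of the two caps. Hence
\begin{equation*}
\Gamma'(\sigma)=2n(\sigma),\qquad n(\sigma)=\int_SK(N\cdot\theta)h_\sigma(\theta)\,d\theta,
\end{equation*}
where $N$ is any point on the boundary of the cap of $h_\sigma$.

Project $S$ stereographically from $N$ onto $\R^{m-1}$. The measure $d\theta$ becomes the probability measure $P$ with density proportional to $(1+|y|^2)^{1-m}$, and $N\cdot\theta=1-2/(1+|y|^2)$. After a rotation, the cap becomes a half-space $\{y_1>-\tau\}$ with $\tau>0$. By symmetry in $y_1$,
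\begin{equation*}
\sigma=P(|y_1|<\tau),\qquad n(\sigma)=\int_{\{|y_1|<\tau\}}K\Big(1-\frac2{1+|y|^2}\Big)dP(y).
\end{equation*}
Write $y=(y_1,(1+y_1^2)^{1/2}z)$ with $z\in\R^{m-2}$. Then $1+|y|^2=(1+y_1^2)(1+|z|^2)$, so $y_1$ and $z$ are independent under $P$. For fixed $z$ the integrand above is non-decreasing in $|y_1|$. Its average over $\{|y_1|<\tau\}$, which is $n(\sigma)/\sigma$, is therefore non-decreasing in $\tau$, and hence in $\sigma$. Since $n(\sigma)/\sigma$ is the derivative of $\Gamma$ with respect to $\sigma^2$, the function $\Gamma$ is convex in $\sigma^2$. This gives \eqref{e8}.

(ii) The value of $C_K$ is unchanged if its arguments are interchanged, or if both change sign. So we may assume $|\sigma'|\le-\sigma$. We may also assume $0<|\sigma|<1$, the other cases being trivial. The two caps are arcs of half-lengths $a=\pi(1+\sigma)/2$ and $a'=\pi(1+\sigma')/2$, and $a\le a'\le\pi-a$. Let
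\begin{equation*}
\Psi(x)=\int_0^x\big(K(\cos y)-\bar K\big)dy .
\end{equation*}
This function is odd, is concave on $[0,\pi]$, and vanishes at $0$ and $\pi$. We have
\begin{equation*}
C_K(\sigma,\sigma')=\frac1{\pi^2}\int_{-a}^a\int_{-a'}^{a'}\Psi'(x-x')\,dx'dx=\frac2{\pi^2}\int_{a'-a}^{a'+a}\Psi,
\end{equation*}
and likewise $C_K(0,0)=2\pi^{-2}\int_0^\pi\Psi$. The complement of $(a'-a,a'+a)$ in $[0,\pi]$ consists of two intervals $[0,l_1]$ and $[\pi-l_2,\pi]$, with $l_1+l_2=\pi|\sigma|$. Put $x_0=l_1/|\sigma|$, so that $\pi-x_0=l_2/|\sigma|$. Concavity gives $\Psi(|\sigma|x)\ge|\sigma|\Psi(x)$ on $[0,\pi]$. Hence
\begin{equation*}
\int_0^{l_1}\Psi=|\sigma|\int_0^{x_0}\Psi(|\sigma|x)\,dx\ge\sigma^2\int_0^{x_0}\Psi .
\end{equation*}
In the same way $\int_{\pi-l_2}^\pi\Psi\ge\sigma^2\int_{x_0}^\pi\Psi$. Adding the two inequalities proves (ii).
\end{proof}

We next recall the form of $G$ in polar coordinates. For $r,s\in(0,1)$ with $r\ne s$, the Green function of $B$ at $(r\theta,s\theta')$ equals $(m\omega_m)^{-1}K_{r,s}(\theta\cdot\theta')$, where
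\begin{equation*}
K_{r,s}(t)=\frac12\int_0^{(1-r^2)(1-s^2)}(r^2+s^2-2rst+\tau)^{-m/2}d\tau .
\end{equation*}
The expression in brackets is at most $(1+rs)^2\le4$. Therefore
\begin{equation}\label{e9}
K_{r,s}'(t)\ge\eta\,\rho(r)\rho(s),\qquad\text{where }\ \rho(r)=r(1-r^2),\quad\eta=m2^{-m-3}.
\end{equation}
By separation of variables, the kernel $K_{r,s}$ multiplies spherical harmonics of degree $k$ by
\begin{equation*}
g_k(r,s)=(rs)^k\int_{\max\{r,s\}}^1t^{1-m-2k}dt>0 .
\end{equation*}
In particular $\langle\cdot,\cdot\rangle_{K_{r,s}}$ is positive semi-definite, and $\bar K_{r,s}=g_0(r,s)$. Let $G_k$ be the operator with kernel $g_k$ with respect to $\mu$. Then $G(\phi Y)=(G_k\phi)Y$ for radial $\phi$ and $Y$ of degree $k$, and
\begin{equation}\label{e10}
G_k(r^j)=\frac{r^k-r^{j+2}}{(j+2-k)(j+k+m)},\qquad j\ge0,\quad j+2\ne k .
\end{equation}

The contribution of the spherical means of $f$ to $E(f)$ is governed by the form
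\begin{equation*}
R(\sigma)=\mathcal G(\sigma,\sigma)-\frac{\mathcal G(\sigma,1)^2}{\mathcal G(1,1)},\qquad\mathcal G(\sigma,\tilde\sigma)=\int\sigma\,G_0\tilde\sigma\,d\mu ,
\end{equation*}
where now $\sigma,\tilde\sigma$ are functions of $r$. Put
\begin{equation*}
d\nu=r(1-r)\,d\mu,\qquad\sigma_*(r)=1-\frac m{(m+2)r},\qquad L=\frac m{2(m^2-1)},\qquad\ell=\frac1{3(m+1)},
\end{equation*}
and note that $L>\ell$.

\begin{lemma}\label{lem2}
Let $W\in C[0,1]$ satisfy $\min W>\ell$ and
\begin{equation}\label{e11}
\int\frac{L-\ell}{W-\ell}\,\sigma_*^2\,d\nu<\int\sigma_*^2\,d\nu .
\end{equation}
Then there is $\kappa>0$ such that $R(\sigma)\le\int(W-\kappa)\sigma^2d\nu$ for all $\sigma\in L^2(\nu)$.
\end{lemma}

\begin{proof}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\nu)$. Since $g_0\ge0$ and $G_0(1/r)=(1-r)/(m-1)$, Schur's test shows that $\mathcal G$ is bounded on $L^2(\nu)$.

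Let $p_n$, $n\ge0$, be the orthogonal polynomials for the weight $r^{m-2}(1-r)$ on $(0,1)$. The functions $\sigma_n=p_n/r$ form an orthogonal basis of $L^2(\nu)$. Consider the operator $p\mapsto-r\Delta((1-r)p)$, where $\Delta$ is the radial Laplacian. It is symmetric on polynomials with respect to this weight. It preserves the degree $n$, and multiplies the leading coefficient by $\Lambda_n=(n+1)(n+m-1)$. Hence $p_n$ is an eigenfunction with eigenvalue $\Lambda_n$, that is,
\begin{equation*}
G_0\sigma_n=\Lambda_n^{-1}r(1-r)\sigma_n .
\end{equation*}
So $\mathcal G$ is diagonal in this basis, with eigenvalues $\Lambda_n^{-1}$. For $n\ge2$ these are at most $\ell$.

The span $V$ of $\sigma_0$ and $\sigma_1$ is the span of $1$ and $1/r$. A direct calculation gives $(\sigma_*,1)=0$, so $1,\sigma_*$ is an orthogonal basis of $V$. The function $\psi=r(1-r)\sigma_*$ vanishes at $r=1$, and satisfies $\int\psi\,d\mu=0$ and
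\begin{equation*}
-\Delta\psi=2m-\frac{2(m^2-1)}{(m+2)r}=L^{-1}\sigma_*+\text{constant}.
\end{equation*}
It follows that $G_0\sigma_*-\mathcal G(\sigma_*,1)\mathcal G(1,1)^{-1}G_01=L\psi$, whence $R(\sigma_*)=L\|\sigma_*\|^2$.

Write $\sigma=t_0+t\sigma_*+\sigma^\perp$, where $t_0,t\in\R$ and $\sigma^\perp$ is orthogonal to $V$. Adding a constant does not change $R$, and $\sigma^\perp$ is also $\mathcal G$-orthogonal to $V$. Thus
\begin{equation*}
R(\sigma)=Lt^2\|\sigma_*\|^2+\mathcal G(\sigma^\perp,\sigma^\perp)\le\ell\|\sigma\|^2+(L-\ell)\frac{(\sigma,\sigma_*)^2}{\|\sigma_*\|^2}.
\end{equation*}
For small $\kappa>0$ the hypotheses remain true with $W-\kappa$ in place of $W$. The lemma now follows from the Cauchy--Schwarz inequality in the form
\begin{equation*}
(\sigma,\sigma_*)^2\le\int(W-\kappa-\ell)\sigma^2d\nu\int\frac{\sigma_*^2}{W-\kappa-\ell}\,d\nu .\qedhere
\end{equation*}
\end{proof}

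\noindent{\it Proof of Theorem \textup{\ref{the1}}.} Let $f:B\to[-1,1]$ be measurable, and put
\begin{equation*}
f_r(\theta)=f(r\theta),\qquad\sigma(r)=\int_Sf_r\,d\theta,\qquad b(r)=\int_S\theta f_r(\theta)\,d\theta .
\end{equation*}
For $t\in[-1,1]$ let $\beta(t)=\int_S\theta_1h_t\,d\theta$. By the bathtub principle, $|b(r)|\le\beta(\sigma(r))\le\beta(0)$. So the numbers
\begin{equation*}
X=\int\rho\,\beta(\sigma)\,d\mu,\qquad Y=\Big|\int\rho\,b\,d\mu\Big|,\qquad Z=\beta(0)\int\rho\,d\mu
\end{equation*}
satisfy $0\le Y\le X\le Z$. We abbreviate $C_{K_{r,s}}$ to $C_{r,s}$.

\medskip
{\bf Step 1: reduction to caps.} By \eqref{e2},
\begin{equation*}
\frac{E(f)}{m\omega_m}=\iint\langle f_r,f_s\rangle_{K_{r,s}}d\mu(r)d\mu(s)-\frac{\mathcal G(\sigma,1)^2}{\mathcal G(1,1)} .
\end{equation*}
In particular $2T(H)=m\omega_m\iint C_{r,s}(0,0)\,d\mu\,d\mu$. By \eqref{e9}, we may apply \eqref{e7} to the kernel $K_{r,s}(t)-\eta\rho(r)\rho(s)t$. This gives
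\begin{align*}
\langle f_r,f_s\rangle_{K_{r,s}}\le{}&C_{r,s}(\sigma(r),\sigma(s))+g_0(r,s)\sigma(r)\sigma(s)\\
&-\eta\rho(r)\rho(s)\big(\beta(\sigma(r))\beta(\sigma(s))-b(r)\cdot b(s)\big).
\end{align*}
Integrating in $r$ and $s$, we obtain
\begin{equation}\label{e12}
\frac{2T(H)-E(f)}{m\omega_m}\ge D(\sigma)-R(\sigma)+\eta(X^2-Y^2),
\end{equation}
where
\begin{equation*}
D(\sigma)=\iint\big(C_{r,s}(0,0)-C_{r,s}(\sigma(r),\sigma(s))\big)d\mu(r)d\mu(s).
\end{equation*}
Let $a_k$ be the squared norm of the projection of $h_0$ onto the harmonics of degree $k$. Then
\begin{equation}\label{e13}
C_{r,s}(0,0)=\sum_{k\ge1}a_kg_k(r,s),\qquad a_1=m\beta(0)^2 ,
\end{equation}
and all terms of the series are non-negative.

In the next two steps we find a function $W$, depending on $m$ only, which satisfies the hypotheses of Lemma \ref{lem2} and for which
\begin{equation}\label{e14}
D(\sigma)\ge\int W\sigma^2d\nu .
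\end{equation}

\medskip
{\bf Step 2: the case $m\ge3$.} By Lemma \ref{lem1}(i) and \eqref{e13},
\begin{equation*}
D(\sigma)\ge\int(a_1G_11+a_3G_31)\,\sigma^2d\mu .
\end{equation*}
Hence, by \eqref{e10}, inequality \eqref{e14} holds with
\begin{equation*}
W(r)=\frac{a_1}{m+1}+\frac{a_3\,r}{m+3}.
\end{equation*}
We have $a_1/(m+1)=q_mL$, where
\begin{equation*}
q_m=2(m-1)\beta(0)^2,\qquad\beta(0)=\int_S|\theta_1|\,d\theta=\frac{\Gamma(m/2)}{\pi^{1/2}\,\Gamma((m+1)/2)} ,
\end{equation*}
and $\Gamma$ is Euler's gamma function. This gives
\begin{equation*}
q_3=1,\qquad q_4=\frac{32}{3\pi^2}>1,\qquad\frac{q_{m+2}}{q_m}=\frac{m^2}{m^2-1}>1 .
\end{equation*}
So $q_m>1$ for $m\ge4$. For $m=3$ we have $a_3=7(\int_0^1P_3)^2=7/64>0$, where $P_3$ is the Legendre polynomial. In all cases $W\ge L$ on $[0,1]$, and $W>L$ on $(0,1]$. This implies the hypotheses of Lemma \ref{lem2}.

\medskip
{\bf Step 3: the case $m=2$.} Let $\phi(r)=(1-r)^2$. Since $|\phi(r)-\phi(s)|\le1$,
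\begin{equation*}
\max\{\sigma(r)^2,\sigma(s)^2\}\ge\frac{1+\phi(r)-\phi(s)}2\,\sigma(r)^2+\frac{1+\phi(s)-\phi(r)}2\,\sigma(s)^2 .
\end{equation*}
By Lemma \ref{lem1}(ii), \eqref{e13}, and the symmetry of $g_1$, we get
\begin{equation*}
D(\sigma)\ge a_1\int\big((1+\phi)G_11-G_1\phi\big)\sigma^2d\mu .
\end{equation*}
From \eqref{e10},
\begin{equation*}
G_11=\frac{r(1-r)}3,\qquad G_1\phi=\frac{r-r^2}{3}-\frac{r-r^3}{4}+\frac{r-r^4}{15}=r(1-r)\frac{9-11r+4r^2}{60}.
\end{equation*}
Thus $(1+\phi)G_11-G_1\phi=r(1-r)(31-29r+16r^2)/60$, which is positive on $(0,1)$. As $a_1=8/\pi^2>4/5$, inequality \eqref{e14} holds with
\begin{equation*}
W(r)=\frac{31-29r+16r^2}{75}.
\end{equation*}
Here $L=1/3$ and $\ell=1/9$. So $W-\ell=(68-87r+48r^2)/225$, which is positive on $\R$. Furthermore
\begin{equation*}
(5+9r)(68-87r+48r^2)-340=3r(59-181r+144r^2),
\end{equation*}
and the last quadratic is positive because $181^2<4\cdot59\cdot144$. Therefore
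\begin{equation*}
\frac{L-\ell}{W-\ell}=\frac{50}{68-87r+48r^2}<\frac{25+45r}{34},\qquad0<r\le1 .
\end{equation*}
The measure $\sigma_*^2d\nu=(r-\frac12)^2(1-r)\,dr$ has mass $1/24$ and first moment $1/120$. The average of $r$ with respect to it is $1/5$, and so the average of $(25+45r)/34$ is $1$. This proves \eqref{e11}.

\medskip
{\bf Step 4: conclusion.} By \eqref{e12}, \eqref{e14} and Lemma \ref{lem2},
\begin{equation}\label{e15}
\frac{2T(H)-E(f)}{m\omega_m}\ge\kappa\int\sigma^2d\nu+\eta(X^2-Y^2).
\end{equation}
For $t\in[-1,1]$ define $\tau\in[0,1]$ by $\int_{\{|\theta_1|<\tau\}}d\theta=|t|$. If $m=2$ then $|t|=\frac2\pi\arcsin\tau$. If $m\ge3$ then $|t|\ge\tau$, as the density of $|\theta_1|$ is non-increasing. In either case $\tau\le2|t|$, and
\begin{equation*}
\beta(0)-\beta(t)=\int_{\{|\theta_1|<\tau\}}|\theta_1|\,d\theta\le2t^2 .
\end{equation*}
Hence $Z-X\le2\int\rho\,\sigma^2d\mu\le4\int\sigma^2d\nu$, and
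\begin{equation}\label{e16}
Z-Y\le\frac{Z^2-Y^2}Z\le2(Z-X)+\frac{X^2-Y^2}Z\le8\int\sigma^2d\nu+\frac{X^2-Y^2}Z .
\end{equation}
Choose $e\in S$ such that $\int\rho\,b\,d\mu=Ye$. Since $|f|\le1$,
\begin{equation*}
\int_Bw_e|f-\chi_e|=\int_B(1-|x|^2)(x\cdot e)(\chi_e-f)=m\omega_m(Z-Y).
\end{equation*}
Together with \eqref{e15} and \eqref{e16}, this gives \eqref{e6} with $c=\min\{\kappa/8,\eta Z\}$.
\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the2}}\label{sec2}

Near the rim of the half-ball, $|u_e|$ is not bounded by a multiple of $w_e$, so \eqref{e6} does not give \eqref{e4} directly. The following lemma closes the gap.

\begin{lemma}\label{lem3}
If $e\in S$, $\tau>0$ and $\psi\in H_0^1(B)$, then
\begin{equation*}
\int_B(|\psi|-\tau w_e)_+\le\frac{12}\tau\int_B|\nabla\psi|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
By homogeneity, rotation and density, we may take $\tau=1$, $e=(1,0,\dots,0)$ and $\psi\in C_c^\infty(B)$. Put $\delta=1-|x|^2$ and $U=\{|\psi|>\delta|x_1|\}$. The function
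\begin{equation*}
F=\sgn(x_1)\min\{|x_1||\psi|,\psi^2/\delta\}
\end{equation*}
is Lipschitz with compact support, so $\int_B\partial_1F=0$. On $U$ we have $F=x_1|\psi|$ and $|x_1|<|\psi|/\delta$. Thus $\partial_1F\ge|\psi|-|\psi||\nabla\psi|/\delta$ almost everywhere on $U$. On $B\sm U$ we have $F=\sgn(x_1)\psi^2/\delta$, and so $|\partial_1F|\le2|\psi||\nabla\psi|/\delta+2\psi^2/\delta^2$ almost everywhere there. Consequently
\begin{equation*}
\int_U|\psi|\le2\int_B\frac{|\psi||\nabla\psi|}\delta+2\int_B\frac{\psi^2}{\delta^2}.
\end{equation*}
Since $\delta\ge1-|x|$, Hardy's inequality for the ball gives $\int_B\psi^2/\delta^2\le4\int_B|\nabla\psi|^2$. The right-hand side above is therefore at most $12\int_B|\nabla\psi|^2$.
\end{proof}

\noindent{\it Proof of Theorem \textup{\ref{the2}}.} Let $e\in S$ and $g=f-\chi_e$. Since $|f|\le1$, we have $u_eg=-|u_e||g|$. Expanding the quadratic form $E$ gives
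\begin{equation}\label{e17}
2T(H)-E(f)=2\int_B|u_e||g|-E(g),\qquad E(g)=\int_B|\nabla(u_f-u_e)|^2 .
\end{equation}
Take first an $e$ which realises $d(f)$. As $E(g)\ge0$, we obtain the upper bound in \eqref{e4}. As the left-hand side of \eqref{e17} is non-negative by \eqref{e6}, we also obtain $E(g)\le2d(f)$, which is the last assertion of the theorem.

Now take an $e$ which realises the minimum in \eqref{e6}. Since $|g|\le2$, Lemma \ref{lem3} with $\psi=u_g$ and $\tau=48$ yields
\begin{equation*}
E(g)=\int_Bgu_g\le48\int_Bw_e|g|+2\int_B(|u_g|-48w_e)_+\le48\int_Bw_e|g|+\tfrac12E(g).
\end{equation*}
By \eqref{e6}, it follows that $E(g)\le96c^{-1}(2T(H)-E(f))$. Inserting this in \eqref{e17}, we find
\begin{equation*}
2d(f)\le2\int_B|u_e||g|\le(1+96c^{-1})(2T(H)-E(f)).
\end{equation*}
This is the lower bound in \eqref{e4}.
\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the3}}\label{sec3}

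(i) Let $f=\sgn u$. Since $u$ has integral $0$ and $\Delta u_f+f$ is constant, \eqref{e6} gives
\begin{equation*}
\int_B|u|=\int_Bfu=\int_B\nabla u_f\cdot\nabla u\le E(f)^{1/2}\|\nabla u\|_{L^2}\le(2T(H))^{1/2}\|\nabla u\|_{L^2}.
\end{equation*}
Suppose that equality holds and $u\ne0$. Then $f=\chi_e$ for some $e$, by \eqref{e6}, and $u$ is a multiple of $u_f=u_e$. Conversely, $\int_B|u_e|=\int_B|\nabla u_e|^2=2T(H)$, so every multiple of $u_e$ gives equality.

(ii) Extend $v_{\Om_1}$ and $v_{\Om_2}$ by $0$, and let $u=v_{\Om_1}/T(\Om_1)-v_{\Om_2}/T(\Om_2)$. Then $u\in H_0^1(B)$, and
\begin{equation*}
\int_Bu=0,\qquad\int_B|u|=2,\qquad\int_B|\nabla u|^2=\frac1{T(\Om_1)}+\frac1{T(\Om_2)}.
\end{equation*}
So the inequality follows from (i). In the case of equality, $u$ is a positive multiple of some $u_e$. Then $\Om_1$ and $H_e$ agree up to a null set, and since $\Om_1$ is open, $\Om_1\subset H_e$. Moreover $v_{H_e}$ is a multiple of $v_{\Om_1}$, so it belongs to $H_0^1(\Om_1)$. As it is continuous and positive in $H_e$, the set $H_e\sm\Om_1$ has capacity zero. The same argument applies to $\Om_2$ and $H_{-e}$. The converse holds because sets of capacity zero do not affect the torsion.
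\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the4}, and further remarks}\label{sec4}

{\it Proof of Theorem \textup{\ref{the4}}.} Bounded solutions of \eqref{e5} conserve the distribution function of $\zeta$ and the energy $\int_B\zeta G\zeta$; see \cite{Yu}, \cite{Bu}. They also conserve the angular momentum, which is a multiple of $\int_Bv_B\zeta$. Indeed, let $\psi=G\zeta\in H^2(B)\cap H_0^1(B)$, and let $\vartheta$ be the polar angle. Testing \eqref{e5} with $v_B=(1-|x|^2)/4$ shows that the time derivative of $\int_Bv_B\zeta$ is a multiple of
\begin{equation*}
\int_B\Delta\psi\,\partial_\vartheta\psi=-\frac12\int_B\partial_\vartheta|\nabla\psi|^2=0 .
\end{equation*}
By \eqref{e2} we conclude that $E(\zeta(t))=E(\zeta_0)$ for all $t$.

(i) We have $|\zeta(t)|\le1$. Applying \eqref{e4} twice,
\begin{equation*}
c_2\,d(\zeta(t))\le2T(H)-E(\zeta(t))=2T(H)-E(\zeta_0)\le2d(\zeta_0).
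\end{equation*}

(ii) Below, $C$ denotes constants which depend at most on $\alpha$. Let $f(t)$ be the truncation of $\zeta(t)-\lambda$ at the levels $\pm1$. The norm $\|\zeta(t)-\lambda-f(t)\|_{L^2}$ depends only on the distribution function of $\zeta(t)$, so it is constant in time. It is at most $\vps$ for $t=0$, because $|\chi_{e_0}|\le1$. Now $E^{1/2}$ is a continuous seminorm on $L^2(B)$ which vanishes on constants. Hence
\begin{equation*}
E(f(t))^{1/2}\ge E(\zeta(t))^{1/2}-C\vps=E(\zeta_0)^{1/2}-C\vps\ge(2T(H))^{1/2}-2C\vps .
\end{equation*}
It follows that $2T(H)-E(f(t))\le C\vps$. By \eqref{e6} there is $e\in S$ such that $g=f(t)-\chi_e$ satisfies $\int_Bw_e|g|\le C\vps$. Put $p=2\alpha/(1-2\alpha)$. Then $p<1$, so $w_e^{-p}$ is integrable on $B$. By H\"older's inequality and $|g|\le2$,
\begin{equation*}
\int_Bg^2\le2\int_B|g|\le2\Big(\int_Bw_e|g|\Big)^{2\alpha}\Big(2\int_Bw_e^{-p}\Big)^{1-2\alpha}\le C\vps^{2\alpha}.
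\end{equation*}
Therefore $\|\zeta(t)-\lambda-\chi_e\|_{L^2}\le\vps+C\vps^\alpha$, which proves (ii).
\hspace*{\fill}$\square$

\begin{remark}\label{rem1}{\rm
Only odd degrees contribute to \eqref{e13}, and for these \eqref{e10} gives $\int G_k1\,d\mu=(m+2)^{-1}(k+m)^{-2}$. Hence
\begin{equation*}
T(H)=\frac{m\omega_m}{2(m+2)}\sum_{k\ \rm odd}\frac{a_k}{(k+m)^2}.
\end{equation*}
For $m=2$ we have $a_k=8/(\pi k)^2$, and we recover the classical value
\begin{equation*}
T(H)=\frac2\pi\sum_{k\ \rm odd}\frac1{k^2(k+2)^2}=\frac\pi8-\frac1\pi=0.0743892\ldots
\end{equation*}
The sources in \cite{Ke} are twice ours, so in those units the maximal flux is $T(H)$. This is the value reported there for a diameter.
}\end{remark}

\begin{remark}\label{rem2}{\rm
The condition of zero net flux cannot be replaced by $|A|=|B|/2$. Let $m=2$, and let $f=1$ for $|x|<2^{-1/2}$ and $f=-1$ otherwise. Then $f$ is a rearrangement of $\chi_e$. The modulus of $\nabla Gf$ equals $r/2$ in the inner disc, and $(1-r^2)/(2r)$ in the annulus. So
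\begin{equation*}
\int_BfGf=\frac\pi8(2\log2-1)=0.1516\ldots,\qquad\int_B\chi_eG\chi_e=\frac\pi4-\frac2\pi=0.1487\ldots
\end{equation*}
Thus the half-disc does not maximise the Dirichlet integral among sets of its own area, and $\chi_e$ does not maximise the kinetic energy among its rearrangements.
}\end{remark}

\begin{remark}{\rm
Theorem \ref{the1} concerns the maximum over all sets $A$ and all pressure gradients, for fluids of equal viscosity. We have not determined the optimal sets when $\gamma\ne\frac12$ is prescribed, or when the viscosities differ. Nor do our results settle the isoperimetric questions of \cite{vdBB} on the threshold for a change of sign.
}\end{remark}

\end{document}
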